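\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{A short proof of the law of large numbers for branching
diffusion in moving domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider super-critical branching Brownian motion with a
compactly supported branching rate. Koralov and Molchanov proved that
the number of particles in a domain moving more slowly than the front
converges, after normalization, in $L^2$ and almost surely. We give a
short proof of their theorem. It derives the required estimate on the
particle density from the spectral gap and positivity, and then uses
a single second moment inequality. The same argument covers the total
population, fixed domains, and the shape of the occupied region.
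\end{abstract}

\section{Introduction}

Laws of large numbers for spatial branching processes have been
studied since the work of Watanabe \cite{Wa} and of Asmussen and
Hering \cite{AH}. They say that a growing population settles into a
deterministic profile, multiplied by one random factor. When
reproduction is confined to a bounded region, Koralov and Molchanov
\cite{KM} found that this description remains valid at distances
proportional to time. Our purpose is to give a short proof of their
theorem.

The process starts from one particle at a point $x\in\R^d$. Particles
perform independent Brownian motions, and a particle at $y$ splits in
two at rate $v(y)$, where $v\geq 0$ is continuous and has compact
support. We write $n_t(A)$ for the number of particles in a set $A$ at
time $t$, and put $N_t=n_t(\R^d)$. The process is assumed to be
super-critical, which means that
\[
\mathcal{L}=\tfrac12\Delta+v
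\]
has a positive eigenvalue in $L^2(\R^d)$. Let $\lambda$ be the largest
eigenvalue, $\psi$ its positive eigenfunction with $\|\psi\|_2=1$, and
$b=\sqrt{\lambda/2}$. The main result of \cite{KM} (Theorems 5.2 and
6.1 there) is that, for a bounded domain $U$ and a velocity $a\in\R^d$
with $|a|<b$,
\begin{equation}\label{main}
\frac{n_t(U+ta)}{g(t)}\longrightarrow
\xi:=\lim_{t\to\infty}e^{-\lambda t}N_t,
\qquad\text{where}\quad
g(t)=\frac{e^{\lambda t}\int_{U+ta}\psi}{\int_{\R^d}\psi}.
\end{equation}
The convergence holds in $L^2$, and also almost surely if $\partial U$
is smooth.

For fixed domains, results of this kind are available in great
generality (see \cite{CS,EHK}). The difficulty with a moving domain is
that it contains an exponentially small fraction of the population, so
the particle density has to be controlled far from the origin. In
\cite{KM} this is done by integrating the resolvent along a contour in
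the complex plane, after which the correlation functions are expanded
by induction. Bocharov \cite{Bo} used the explicit density available
for a point catalyst on the line. Nishimori and Shiozawa \cite{NS}
estimated the Feynman--Kac kernel for branching rates that are
measures, and Nishimori \cite{Ni} applied their method to moving sets
in dimensions one and two. The last three papers work with the first
two moments and the additive martingale, as we do, and both \cite{Bo}
and \cite{Ni} obtain convergence in probability at speeds below $b$.
Most recently, Hebbar and Koralov \cite{HK} proved $L^p$ convergence
up to the front, and a mixed Poisson limit at the front, starting from
the global asymptotics of the density due to Koralov and Vainberg
\cite{KV}.

Our observation is that \eqref{main} needs much less information about
the density. Put $m_t(y)=e^{\lambda t}\psi(y)$. By the spectral gap,
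the density at $y$ equals $\psi(x)m_t(y)$ up to an error
$O(e^{\theta\lambda t})$ with some $\theta<1$. For distant $y$ this
bound exceeds the main term. However, a particle started at $y$ has on
average at most $1+Cm_u(y)$ descendants after time $u$. Since the
density is symmetric, the bound on the error at $y$ loses only a
constant factor over a time interval of length $u$, as long as
$m_u(y)$ is bounded. Using the spectral gap only for the remaining
time $t-u$ reduces the error to $O(m_t(y)^\theta)$. This is negligible
whenever $m_t(y)$ is large, that is, everywhere inside the front. We
have not found this argument in the literature. The other ingredients
are standard: the moment formulas, the Feynman--Kac kernel, the
simplicity and isolation of $\lambda$, and the Green function of the
Laplacian. Each is stated where it is first needed, and no result of
\cite{KM} is used.

Section~\ref{moments} recalls the first two moments, and
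Section~\ref{density} proves the estimate on the density. We obtain
\eqref{main} in $L^2$ in Section~\ref{growth} and almost surely in
Section~\ref{almost}, assuming there only that $\partial U$ has zero
volume. The total population and fixed domains are included as the
case $a=0$. Section~\ref{shape}, which is not needed for \eqref{main},
deduces the shape theorem of \cite{KM}.

\section{Equations on the moments}\label{moments}

The starting point $x$ is fixed throughout. We write $\|f\|$ for the
supremum norm and $|A|$ for the volume of a Borel set. The letters
$c,C$ denote positive constants that may change from line to line.
Unless stated otherwise, they depend only on $d$, $v$ and $x$.

Let $X^i_s$, $0\le s\le t$, be the ancestral paths of the particles
alive at time $t$, and let $Z_t(f)=\sum_i f(X^i_t)$. All moments of
$N_t$ are finite, by comparison with a Yule process of rate $\|v\|$.
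The many-to-one formula (see \cite{HR}) states that, for a bounded
measurable functional $F$ of the path on $[0,t]$,
\begin{equation}\label{one}
\E\sum_i F(X^i)=\E_x\Big[e^{\int_0^t v(Y_s)\,ds}F(Y)\Big],
\end{equation}
where $Y$ is a Brownian motion started at $x$. In particular,
$\E Z_t(f)=P_tf(x)$, where
\[
P_tf(z)=\E_z\Big[e^{\int_0^t v(Y_s)\,ds}f(Y_t)\Big]
=\int_{\R^d}\rho(t,z,y)f(y)\,dy
\]
is the Feynman--Kac semigroup. It coincides with $e^{t\mathcal L}$ on
$L^2(\R^d)$, and its kernel $\rho$, the particle density, is
continuous and symmetric in $z,y$ (see \cite{Si}). Moreover,
\begin{equation}\label{gauss}
0<\rho(t,z,y)\le e^{t\|v\|}(2\pi t)^{-d/2}e^{-|z-y|^2/2t}.
\end{equation}
Hence $P_t$ maps $L^2(\R^d)$ boundedly into the bounded continuous
functions for each $t>0$.

For bounded measurable $f$, the many-to-two formula (see \cite{HR})
reads
\[
\E Z_t(f)^2=P_t(f^2)(x)
+2\int_0^tP_{t-s}\big(v\,(P_sf)^2\big)(x)\,ds.
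\]
The first term is the diagonal part of the square. The second sorts
the ordered pairs of distinct particles by the time $t-s$ and the
place $z$ at which their ancestral lines separate. Splittings have
mean measure $\rho(t-s,x,z)v(z)\,dz\,ds$, and each creates two
independent families that contribute $P_sf(z)$ on average.

We use this formula only through the following consequence. Since
$v(P_sf)^2\le\|vP_sf\|\,P_s|f|$ and $P_{t-s}P_s=P_t$,
\begin{equation}\label{two}
\E Z_t(f)^2\le
\Big(\|f\|+2\int_0^t\|vP_sf\|\,ds\Big)\,P_t|f|(x).
\end{equation}

\section{Asymptotics of the density}\label{density}

The operator $\mathcal L$ is self-adjoint with essential spectrum
$(-\infty,0]$. Its top eigenvalue $\lambda>0$ is therefore isolated.
It is also simple, with a positive eigenfunction (see
\cite[Sections XIII.4 and XIII.12]{RS}). Fix $\theta\in(0,1)$ such
that the rest of the spectrum lies below $\theta\lambda$. By the
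spectral theorem,
\begin{equation}\label{gap}
\|P_tf\|_2\le e^{\theta\lambda t}\|f\|_2
\qquad\text{if } f\perp\psi .
\end{equation}

Since $P_t\psi=e^{\lambda t}\psi$, the function $\psi$ is bounded,
continuous and everywhere positive. It is the convolution of $v\psi$
with the Green function of $\lambda-\frac12\Delta$. With
$\kappa=\sqrt{2\lambda}$, this Green function is a multiple of
$|y|^{1-d/2}K_{d/2-1}(\kappa|y|)$, where the Bessel function satisfies
$K_\nu(r)\sim\sqrt{\pi/(2r)}\,e^{-r}$ as $r\to\infty$. As $v\psi$ is
non-negative, non-zero and compactly supported, we get
\begin{equation}\label{psi}
c\le\psi(y)\,(1+|y|)^{(d-1)/2}e^{\kappa|y|}\le C,\qquad y\in\R^d.
\end{equation}
Note that $\kappa b=\lambda$. Recall that $m_t=e^{\lambda t}\psi$, so
that $P_um_t=m_{t+u}$.

\begin{lemma}\label{key}
For $z\in{\rm supp}(v)\cup\{x\}$, $y\in\R^d$ and $t\ge1$,
\begin{align}
\rho(t,z,y)&\le C\,m_t(y),\label{upper}\\
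|\rho(t,z,y)-\psi(z)m_t(y)|&\le C\,m_t(y)^\theta.\label{error}
\end{align}
\end{lemma}

\begin{proof}
For $t=1$, inequality \eqref{upper} follows from \eqref{gauss} and
\eqref{psi}. By symmetry, $\rho(t,z,\cdot)=P_{t-1}\rho(1,z,\cdot)$,
which extends it to all $t\ge1$.

Let $q_t=\rho(t,z,\cdot)-\psi(z)m_t$. Then $q_t=P_{t-s}q_s$ for
$0<s\le t$, and $q_t\perp\psi$. By \eqref{gauss} and \eqref{gap},
\begin{equation}\label{flat}
\|q_s\|\le C\|q_{s-1/2}\|_2
\le Ce^{\theta\lambda(s-1)}\|q_{1/2}\|_2
\le Ce^{\theta\lambda s},\qquad s\ge1.
\end{equation}
Next, differentiating the Feynman--Kac exponential in time and using
$v\le C\psi$ gives
\begin{equation}\label{mass}
P_u1=1+\int_0^uP_rv\,dr\le 1+Cm_u,\qquad u\geq 0.
\end{equation}

Suppose that $m_t(y)\ge e^\lambda\|\psi\|$, and define $s$ by
$e^{\lambda s}\|\psi\|=m_t(y)$. Then $1\le s\le t$ and
$m_{t-s}(y)=\|\psi\|$. By \eqref{flat} and \eqref{mass},
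\[
|q_t(y)|\le\|q_s\|\,P_{t-s}1(y)\le Ce^{\theta\lambda s}
\le Cm_t(y)^\theta .
\]
If instead $m_t(y)<e^\lambda\|\psi\|$, then \eqref{upper} gives
$|q_t(y)|\le Cm_t(y)\le Cm_t(y)^\theta$.
\end{proof}

\noindent{\bf Remark.} Estimate \eqref{error} is cruder than those of
\cite{KM,KV}, and it does not give the asymptotics of $\rho$ at or
beyond the front. Bound \eqref{upper} also appears in \cite{HK}, where
it is deduced from \cite{KV}. For a point catalyst, \eqref{mass} is in
\cite{Bo}.

\section{Growth of the number of particles in a domain}\label{growth}

By the branching property, $W_t=e^{-\lambda t}Z_t(\psi)$ is a
right-continuous martingale. Inequality \eqref{two} with $f=\psi$
gives $\E Z_t(\psi)^2\le Ce^{2\lambda t}$. Thus $W_t$ is bounded in
$L^2$, and it converges almost surely and in $L^2$ to a limit $W\ge0$.
We define
\[
\xi=W\int_{\R^d}\psi,\qquad G_t(A)=\int_Am_t .
\]
Theorems~\ref{ltwo} and \ref{as} will show that this $\xi$ is the
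limit of $e^{-\lambda t}N_t$, in agreement with \eqref{main}.

\begin{lemma}\label{var}
For every Borel set $A\subseteq\R^d$ and every $t\ge1$,
\[
\E\big(n_t(A)-G_t(A)W_t\big)^2
\le C\,G_t(A)\Big(1+\int_Am_t^\theta\Big),
\]
where $C$ does not depend on $A$ or $t$.
\end{lemma}

\begin{proof}
Apply \eqref{two} to $f=\mathbf 1_A-\psi\int_A\psi$, for which
$Z_t(f)=n_t(A)-G_t(A)W_t$. We have $\|f\|\le C$ and, by \eqref{upper},
\[
P_t|f|(x)\le\int_A\rho(t,x,y)\,dy+\psi(x)G_t(A)\le CG_t(A).
\]
For $s\le1$ we have $\|vP_sf\|\le C$. For $s\ge1$ we use
\[
P_sf(z)=\int_A\big(\rho(s,z,y)-\psi(z)m_s(y)\big)\,dy
\]
and \eqref{error} to get
$\|vP_sf\|\le Ce^{\theta\lambda s}\int_A\psi^\theta$. Therefore
$\int_0^t\|vP_sf\|\,ds\le C+C\int_Am_t^\theta$.
\end{proof}

Call a pair $(U,a)$ \emph{admissible} if $U$ is a Borel set with
$|U|>0$ and either $a=0$, or $U$ is bounded and $|a|<b$. Let $g(t)$ be
as in \eqref{main}.

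\begin{theorem}\label{ltwo}
If $(U,a)$ is admissible, then $n_t(U+ta)/g(t)\to\xi$ in $L^2$ as
$t\to\infty$. In particular, $e^{-\lambda t}N_t\to\xi$ in $L^2$.
\end{theorem}

\begin{proof}
Here the constants may also depend on $U$ and $a$. Write
$G(t)=G_t(U+ta)=g(t)\int_{\R^d}\psi$. For some $\gamma>0$,
\[
G(t)\ge ce^{\gamma t},\qquad
\int_{U+ta}m_t^\theta\le CG(t)^\theta .
\]
If $a=0$, both statements are immediate, because $\psi^\theta$ is
integrable. If $U$ is bounded, the first follows from \eqref{psi} with
any positive $\gamma<\kappa(b-|a|)$, and the second is H\"older's
inequality. Dividing the inequality of Lemma~\ref{var} by $G(t)^2$, we
obtain
\begin{equation}\label{rate}
\E\Big(\frac{n_t(U+ta)}{G(t)}-W_t\Big)^2
\le Ce^{-(1-\theta)\gamma t},\qquad t\ge1.
\end{equation}
Since $W_t\to W$ in $L^2$, the first assertion follows. The second is
the case $U=\R^d$, $a=0$.
\end{proof}

\noindent{\bf Remark.} The same proof gives
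$n_t(A_t)/G_t(A_t)\to W$ in $L^2$ for any sets $A_t$ of bounded volume
with $G_t(A_t)\to\infty$. This includes the domains at sublinear
distance behind the front that are treated in \cite{HK}. That paper
also covers killing and higher moments, which we do not consider.

\section{The almost sure convergence}\label{almost}

We pass from a sequence of times to all times by shrinking and
enlarging the domain, an idea of \cite{AH}. As in \cite{KM}, the mesh
of the sequence tends to zero. We choose it so that eventually no
particle at all moves appreciably in one step. Let
\[
t_j=j^{1/3},\qquad h_j=t_{j+1}-t_j\le j^{-2/3},\qquad j\ge1 .
\]

\begin{lemma}\label{still}
Let $\varepsilon>0$. Almost surely, for all large $j$, every ancestral
path has diameter less than $\varepsilon$ over the interval
$[t_j,t_{j+1}]$.
\end{lemma}

\begin{proof}
By \eqref{one} and the Gaussian maximal inequality, the expected
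number of particles at time $t_{j+1}$ whose path violates this
condition is at most
\[
e^{\|v\|t_{j+1}}\,
\mathrm P\Big(\sup_{s\le h_j}|Y_s-Y_0|\ge\frac\varepsilon2\Big)
\le 2d\exp\Big(\|v\|(j+1)^{1/3}-\frac{\varepsilon^2j^{2/3}}{8d}\Big).
\]
This is summable in $j$, so the Borel--Cantelli lemma applies.
\end{proof}

\begin{theorem}\label{as}
If $(U,a)$ is admissible and $|\partial U|=0$, then
$n_t(U+ta)/g(t)\to\xi$ almost surely as $t\to\infty$. In particular,
$e^{-\lambda t}N_t\to\xi$ almost surely.
\end{theorem}

\begin{proof}
The bound \eqref{rate} is summable along $t_j$, and $W_t\to W$ almost
surely. Hence, for every admissible pair $(V,a)$,
\begin{equation}\label{grid}
\frac{n_{t_j}(V+t_ja)}{G_{t_j}(V+t_ja)}\to W
\qquad\text{almost surely.}
\end{equation}

For $r>0$, let
\[
U^r=\{y:{\rm dist}(y,U)<r\},\qquad
U^{-r}=\{y:{\rm dist}(y,\R^d\setminus U)\ge r\}.
\]
As $r\downarrow0$, the sets $U^r\setminus U^{-r}$ decrease to the null
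set $\partial U$. So $(U^{\pm r},a)$ are admissible for small $r$.
With $G(t)=G_t(U+ta)$ as before, we also have
\[
\eta(r):=\sup_{t\ge0}
\frac{G_t\big((U^r\setminus U^{-r})+ta\big)}{G(t)}\to0
\qquad\text{as } r\downarrow 0.
\]
For $a=0$ this is dominated convergence. For bounded $U$, \eqref{psi}
shows that the values of $\psi$ on $U^1+ta$ are comparable uniformly
in $t$. Thus, for $r\leq 1$, $\eta(r)$ is at most a constant times
$|U^r\setminus U^{-r}|$.

Fix a small $r$. Let $j$ be so large that $|a|h_j<r/2$ and the
conclusion of Lemma~\ref{still} holds with $\varepsilon=r/2$. In the
frame moving with velocity $a$, every path then has diameter less than
$r$ over $[t_j,t_{j+1}]$. Since particles never die, for all $t$ in
this interval
\[
n_{t_j}(U^{-r}+t_ja)\le n_t(U+ta)\le n_{t_{j+1}}(U^r+t_{j+1}a).
\]
The inclusions $U^{-2r}+ta\subseteq U^{-r}+t_ja$ and
$U^r+t_{j+1}a\subseteq U^{2r}+ta$ give
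\begin{align*}
G_{t_j}(U^{-r}+t_ja)&\ge e^{-\lambda h_j}(1-\eta(2r))\,G(t),\\
G_{t_{j+1}}(U^r+t_{j+1}a)&\le e^{\lambda h_j}(1+\eta(2r))\,G(t).
\end{align*}
By \eqref{grid} with $V=U^{\pm r}$, almost surely all limit points of
$n_t(U+ta)/G(t)$ lie between $(1-\eta(2r))W$ and $(1+\eta(2r))W$.
Letting $r\downarrow0$ along a sequence completes the proof.
\end{proof}

A smooth boundary has zero volume, so Theorems~\ref{ltwo} and \ref{as}
contain \eqref{main}, together with the results of \cite{KM} on the
total population and on fixed domains (Theorems 4.1, 5.1 and 6.1
there).

\section{Limiting shape of the occupied region}\label{shape}

The estimates above also yield Theorem 7.1 of \cite{KM}, for which
that paper gives a sketch of proof along the following lines. Let
$B(r)=\{y:|y|\le r\}$.

\begin{theorem}
Let $0<\delta<b$. Almost surely, the following hold for all large $t$.

(a) All particles lie in $B((b+\delta)t)$.

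(b) If $\xi>0$, every point of $B((b-\delta)t)$ is at distance less
than one from some particle.
\end{theorem}

\begin{proof}
The constants may now depend on $\delta$. By \eqref{upper} and
\eqref{psi}, the expected number of particles outside
$B((b+\delta/2)t_j)$ at time $t_j$ is at most
$Ce^{-\kappa\delta t_j/4}$. This is summable, so almost surely there
are no such particles for large $j$. Lemma~\ref{still} then gives (a).

For (b), cover $B((b-\delta)t_{j+1})$ by $O(t_j^d)$ balls $Q$ of
radius $1/4$ centered in it. By \eqref{psi}, each of them satisfies
$G_{t_j}(Q)\ge ce^{\kappa\delta t_j/2}$. Lemma~\ref{var} and
H\"older's inequality give
\[
\E\sum_j\sum_Q\Big(\frac{n_{t_j}(Q)}{G_{t_j}(Q)}-W_{t_j}\Big)^2
\le C\sum_jt_j^d\,e^{-(1-\theta)\kappa\delta t_j/2}<\infty .
\]
Therefore, almost surely on $\{W>0\}$, each of these balls contains a
particle at time $t_j$ once $j$ is large. Lemma~\ref{still} with
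$\varepsilon=1/2$ now gives (b).
\end{proof}

\end{document}
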